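\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumptions}[thm]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\title{Filtering for nonlinear deterministic dynamics\\ with model error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A filter estimates the current state of a dynamical system from the noisy data gathered so far, and in practice it does so with a model that is slightly wrong. For linear waves, Lee, McDougall and Stuart showed that when the model is imposed as a hard constraint, an arbitrarily small model error can leave an error of order one in the large data limit. We study this question for nonlinear dynamics, in finite or infinite dimensions, with partial observations at a fixed noise level. We prove that chaos removes the obstruction. Suppose that the true signal follows a weakly mixing hyperbolic measure satisfying Pesin's entropy formula, as on the Lorenz attractor. Then the Bayesian filter built on any $C^1$-close deterministic model is close to the optimal filter, on time average and uniformly in the amount of data. Nothing is assumed about the long-time behaviour of the model. In contrast, robustness fails at every noise level for any flow that has a linear wave as a continuous factor. For uniformly hyperbolic attractors these two cases are exhaustive, so the filter is robust if and only if the attractor is mixing. Finally, we prove that relaxing only the clock of the model restores robustness without any mixing assumption.
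\end{abstract}

\section{Introduction}

Data assimilation combines a dynamical model with a stream of noisy observations in order to estimate the present state of a system. The Bayesian answer is the filter, the conditional distribution of the state given the data. Models are never exact and data arrive indefinitely, so a basic question is whether a small model error has a small effect for all time. The question is sharpest when a deterministic model is imposed as a hard constraint. The only unknown is then the initial condition, and a single trajectory of the wrong model has to explain the entire record. Lee, McDougall and Stuart \cite{LMS} proved that for linear advection on a torus the limits of large data and of vanishing model error do not commute. They proposed dissipative and nonlinear dynamics as subjects for further study. One might expect sensitive dependence on initial conditions to make matters worse. We prove that it has the opposite effect.

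In section \ref{sec:filter} we define the filter and show that it is robust to model error exactly when a certain relative entropy rate tends to zero with the model error. Section \ref{sec:mixing} contains the main result. For every weakly mixing hyperbolic measure, we show that this rate is asymptotically at most the sum of the positive Lyapunov exponents minus the entropy. Hence the filter is robust whenever Pesin's formula holds (Corollary \ref{cor:robust}). Without Pesin's formula it is still accurate for small noise. The mechanism is that the fine structure of the initial condition acts as a control. It can steer a trajectory of the wrong model back to the truth, and in a mixing flow it can also correct the timing. In section \ref{sec:waves} we show that this is impossible when the flow has a wave as a factor. This gives a necessary and sufficient condition for robustness on uniformly hyperbolic attractors (Corollary \ref{cor:dichotomy}). In section \ref{sec:relax} we relax the model, in the spirit of the numerical experiments in \cite{LMS}, and prove that one scalar source of randomness is enough to restore robustness.

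We close the introduction with a review of related work. The classical theorems on robustness of nonlinear filters over an infinite horizon \cite{BK,CvH,LGO} rely on noise in the dynamics, through mixing conditions on the transition kernel. A recent analysis of the error in total variation is given in \cite{GACM}. For deterministic dynamics the kernels of the truth and of the model are in general mutually singular. Results on the exact filter in this case have concerned the perfect model scenario: concentration and accuracy are studied in \cite{Cerou,SAS}, and forgetting of the prior in \cite{BDM,OKB,RA}. Accuracy with model error is known for ensemble Kalman filters with covariance inflation \cite{SAW}, which do not impose a hard constraint and whose error is compared with the noise level, not with the optimal filter. Variational principles for misspecified deterministic models, aimed at parameter estimation, appear in \cite{MMN,MN}. We know of no earlier theorem showing that the exact filter for chaotic deterministic dynamics is robust to model error.

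Several known ideas enter the proofs. Bounding the prediction loss by the prior mass of a neighbourhood of the truth goes back to Barron \cite{Barron}. Passing from predictions to states by observability follows \cite{COC,vH}. The concatenation of hyperbolic orbit segments is due to Katok \cite{Katok}, and was extended to semiflows on Hilbert spaces by Lian and Young \cite{LY12}. The difference between exponents and entropy is the familiar large deviation rate \cite{Young}. Closeness of orbits on time average was studied in \cite{Blank,OW}. Our main technical result, Theorem \ref{thm:track}, shadows typical orbits by orbits of a perturbed system without reparametrizing time, and bounds the prior mass of the shadowing orbits with exponent equal to the sum of the positive Lyapunov exponents.

\section{The Filter on Function Space}\label{sec:filter}

\subsection{Data and statistical model}

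Let $U$ be a bounded open subset of a separable real Hilbert space $\cH$, which may be finite dimensional. We treat maps and flows together. For maps put $\T=\{0,1,2,\dots\}$ and $I=\{1\}$. For flows put $\T=[0,\infty)$ and $I=[1/2,4]$. A \emph{model} is a semigroup $(\psi_t)_{t\in\T}$ of maps from $U$ to $U$ such that $(t,z)\mapsto\psi_t(z)$ is $C^1$ for $t>0$. The true dynamics is a model $\vp$. We measure model error by
\[
\|\psi-\vp\|=\sup_{I\times U}\|\psi_t(z)-\vp_t(z)\|+\Lip_{I\times U}(\psi-\vp),
\]
using the norm $|t|+\|z\|$ on $I\times U$. For convex $U$ this is the $C^1$ distance. The true signal and the data are
\begin{equation}\label{eq:data}
v_k=\vp_k(v_0),\qquad v_0\sim\mu,\qquad y_k=G(v_k)+\sigma\eta_k,\qquad k=1,2,\dots,
\end{equation}
where $\sigma>0$ and the $\eta_k$ are independent standard Gaussians in $\R^d$, independent of $v_0$. We write $Y_k=(y_1,\dots,y_k)$.

\begin{assumptions}\label{asp:basic}\
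\begin{enumerate}
\item[(i)] The map $(t,z)\mapsto\vp_t(z)$ and its derivative are bounded and Lipschitz on $I'\times U$ for each compact $I'\subset\T\setminus\{0\}$. The closure $K$ of $\vp_{\min I}(U)$ is a compact subset of $U$.
\item[(ii)] The probability measure $\mu$ is invariant and ergodic for $\vp$, and each $\vp_t$ restricts to a homeomorphism of its support $A\subset K$.
\item[(iii)] The map $G:U\to\R^d$ is Lipschitz. If $(z_k)_{k\le0}$ and $(z_k')_{k\le0}$ are two orbits of $\vp_1$ in $K$ with $G(z_k)=G(z_k')$ for all $k\le0$, then $z_0=z_0'$.
\item[(iv)] The prior $\mu_0$ is a probability measure on $U$ which dominates a positive multiple of $\gamma|_U$, for some Gaussian measure $\gamma=\mathcal N(0,\mathcal C)$ with $\mathcal C$ injective.
\end{enumerate}
\end{assumptions}

Condition (iii) says that perfect observation of the whole past determines the present. It holds when $G$ is injective, and also under the squeezing property, which is known for partial observations of the Lorenz and two dimensional Navier--Stokes equations \cite{SAS,SAW}. In finite dimensions, (iv) holds for any prior with a density bounded away from zero.

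The optimal filter $\pi_k$ is the law of $v_k$ given $Y_k$ under (\ref{eq:data}). Computing it requires both $\vp$ and $\mu$. The filter actually used, $\pi_k^\psi$, is based on the statistical model
\begin{equation}\label{eq:model}
z_k=\psi_k(z_0),\qquad z_0\sim\mu_0,\qquad y_k=G(z_k)+\sigma\eta_k .
\end{equation}
Thus $\pi^\psi_k$ is the image under $\psi_k$ of the probability measure proportional to
\[
\exp\Big(-\frac1{2\sigma^2}\sum_{j=1}^k|y_j-G(\psi_jz)|^2\Big)\mu_0(dz),
\]
evaluated at the true data. With $W$ the $1$-Wasserstein distance, define
\[
\cE_n(\psi)=\frac1n\sum_{k=1}^n\E\,W(\pi_k,\pi_k^\psi).
\]
We call the filter \emph{robust} if for every $\eps>0$ there are $\delta>0$ and $n_0$ such that $\cE_n(\psi)\le\eps$ whenever $\|\psi-\vp\|\le\delta$ and $n\ge n_0$. In particular, the large data limit and the limit of vanishing model error may then be taken in either order.

Throughout, $C$ denotes a constant that may change from line to line and does not depend on $n$ or $\psi$. We write $d_U$ for the diameter of $U$.

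\subsection{Relative entropy and robustness}

Let $P_n$ and $Q_n$ be the laws of $Y_n$ under (\ref{eq:data}) and (\ref{eq:model}), and put $D_n=D_n(\psi)=\KL(P_n\|Q_n)$. The facts about relative entropy that we use are collected in Appendix \ref{app:A}. Put $G_m(z)=(G(\vp_1z),\dots,G(\vp_mz))$, and define $G_m^\psi$ in the same way from $\psi$.

\begin{lemma}\label{lem:obs}
For every $\eps>0$ there are $m\ge1$ and $b>0$ such that, for $z,z'\in K$, the bound $|G_m(z)-G_m(z')|\le b$ implies $\|\vp_mz-\vp_mz'\|\le\eps$.
\end{lemma}

\begin{proof}
Otherwise there is, for each $m$, a pair $z^m,z'^m$ violating the claim with $b=1/m$. The set $K$ is compact and forward invariant. Along a subsequence, therefore, $\vp_{m+k}z^m\to z_k$ and $\vp_{m+k}z'^m\to z_k'$ for every $k\le0$. These two orbits contradict Assumptions \ref{asp:basic}(iii).
\end{proof}

\begin{thm}\label{thm:criterion}
Let Assumptions \ref{asp:basic}(i)--(iii) hold and fix $\sigma>0$. The following bounds hold with constants independent of the prior.
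\begin{enumerate}
\item[(i)] $D_n(\psi)\le C\big(1+n\cE_n(\psi)+n\|\psi-\vp\|\big)$.
\item[(ii)] For every $\eps>0$ there are $a>0$ and $C$ such that $\|\psi-\vp\|\le a$ implies
\[
\cE_n(\psi)\le\eps+C\,\frac{1+D_n(\psi)}{n}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By the chain rule, $D_{k+m}-D_k$ is the expected relative entropy between the two conditional laws of $(y_{k+1},\dots,y_{k+m})$ given $Y_k$. Take $m=1$ and apply (\ref{eq:mix}) to an optimal coupling of $\pi_k$ and $\pi^\psi_k$. Since $G$ is bounded and Lipschitz,
\[
D_{k+1}-D_k\le C\big(\E\,W(\pi_k,\pi_k^\psi)+\|\psi-\vp\|\big).
\]
Also $D_1\le C$, and (i) follows.

For (ii), take $m$ from Lemma \ref{lem:obs} with $\eps/2$ in place of $\eps$. If the current state has law $\nu$, a model $\psi$ determines the law $\Pi^\psi_\nu$ of the next $m$ observations $y$. It also determines the posterior $\nu^{\psi,y}$ of the state $m$ steps later. We claim that for some $a>0$,
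\begin{equation}\label{eq:claim}
\int W(\nu^{\vp,y},\nu'^{\psi,y})\,\Pi_\nu^\vp(dy)\le\eps
\end{equation}
whenever $\nu$ is supported in $K$, $\nu'$ is supported within distance $a$ of $K$, $\|\psi-\vp\|\le a$, and $\KL(\Pi_\nu^\vp\|\Pi^\psi_{\nu'})\le a$.

If not, take counterexamples with $a\to0$. Along a subsequence the two laws converge in $W$ to laws $\nu,\nu'$ on $K$. For each $y$ the densities of the observations and the posteriors converge, and the densities have a common integrable bound. Hence $\Pi^\vp_\nu=\Pi^\vp_{\nu'}$ by Pinsker's inequality, and the left side of (\ref{eq:claim}) is at least $\eps$ for $\nu,\nu'$ and $\psi=\vp$. Convolution with a Gaussian is injective, so $G_m$ has the same law under $\nu$ and $\nu'$. This remains true after both are reweighted by the likelihood of $y$, which is a function of $G_m$. Couple the reweighted measures so that the values of $G_m$ agree. Lemma \ref{lem:obs} then gives $W(\nu^{\vp,y},\nu'^{\vp,y})\le\eps/2$ for every $y$, a contradiction.

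For $k\ge1$, the measure $\pi_k^\psi$ is supported within $\|\psi-\vp\|$ of $K$. So (\ref{eq:claim}) and Markov's inequality give
\[
\E\,W(\pi_{k+m},\pi^\psi_{k+m})\le\eps+d_U\,\frac{D_{k+m}-D_k}{a}.
\]
Now sum over $1\le k\le n-m$, using $\sum_k(D_{k+m}-D_k)\le mD_n$, and bound the first $m$ terms of $n\cE_n$ by $d_U$.
\end{proof}

\section{Model Error for Mixing Dynamics}\label{sec:mixing}

\subsection{Hyperbolic measures}

For a flow and $x\in A$, let $V(x)=\frac{d}{dt}\vp_t(x)|_{t=0}$. This exists because $\vp_tx=\vp_{t+1}(\vp_{-1}x)$. For a map we set $V=0$, and the functional $c_x$ below is zero.

\begin{assumptions}\label{asp:hyp}
There are $\lambda>0$, an integer $u\ge0$ and an invariant Borel set $A_0\subset A$ of full measure with the following properties.
\begin{enumerate}
\item[(i)] On $A_0$ there is a measurable splitting $\cH=E^u_x\oplus E^s_x\oplus\R V(x)$, with $\dim E^u_x=u$ and, for flows, $V(x)\ne0$. We write it as $w=P^u_xw+P^s_xw+c_x(w)V(x)$. For $t\ge1$, the derivative $D\vp_t(x)$ maps $E^u_x$ onto $E^u_{\vp_tx}$ and $E^s_x$ into $E^s_{\vp_tx}$.
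\item[(ii)] For every $\alpha>0$ there is a measurable $\ell:A_0\to[1,\infty)$ with $\ell(\vp_tx)\le e^{\alpha|t|}\ell(x)$, which bounds the norms of $P^u_x$, $P^s_x$ and $c_x$, and satisfies
\[
\|D\vp_t(x)\zeta\|\le\ell(x)e^{-\lambda t}\|\zeta\|,\qquad
\|D\vp_t(x)\xi\|\ge\ell(\vp_tx)^{-1}e^{\lambda t}\|\xi\|
\]
for $t\ge1$, $\zeta\in E^s_x$ and $\xi\in E^u_x$.
\end{enumerate}
\end{assumptions}

This is the usual notion of a nonuniformly hyperbolic measure. By the multiplicative ergodic theorem it holds when all Lyapunov exponents are nonzero, apart from a simple zero exponent in the direction of the flow. See \cite{BP} for finite dimensions, and \cite{LY12,Ruelle} for Hilbert spaces when the derivatives are compact and injective. The sum of the positive exponents is
\[
\chi=\lim_{j\to\infty}\frac1j\log\|\wedge^uD\vp_j(x)\|\ \ge0\qquad\mu\text{-a.e.}
\]
Let $h(\mu)$ be the Kolmogorov--Sinai entropy of $\vp_1$. \emph{Pesin's formula} is the identity $h(\mu)=\chi$. For $C^2$ diffeomorphisms it characterizes the Sinai--Ruelle--Bowen (SRB) measures \cite{LedY}.

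\subsection{Limit of the filter with model error}

The first theorem says that a wrong model has many trajectories which follow the truth on average, at the correct times.

\begin{thm}\label{thm:track}
Let Assumptions \ref{asp:basic} and \ref{asp:hyp} hold, and let $\mu$ be weakly mixing. For every $\eps>0$ there are $\delta>0$ and $C$ with the following property. For each $n$ there is a measurable function $B_n$ on $A$, with $\int B_n\,d\mu\le\eps n+C$, such that whenever $\|\psi-\vp\|\le\delta$ the sets
\[
S_n(x)=\Big\{z\in U:\ \sum_{k=1}^n\|\psi_kz-\vp_kx\|\le B_n(x)\Big\}
\]
satisfy
\[
-\int\log\mu_0(S_n(x))\,\mu(dx)\le(\chi+\eps)n+C .
\]
\end{thm}

\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

The cost $\chi$ is that of following one given orbit. The optimal filter does not know the orbit either, and this saves $h(\mu)$.

\begin{thm}\label{thm:rate}
Under the assumptions of Theorem \ref{thm:track}, for every $\sigma>0$ and $\eps>0$ there are $\delta>0$ and $n_0$ such that
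\[
D_n(\psi)\le\big(\chi-h(\mu)+\eps\big)n\qquad\text{whenever }\|\psi-\vp\|\le\delta\text{ and }n\ge n_0 .
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:track} with a small $\eps'$. Given $v_0$, draw $z$ from $\mu_0$ conditioned on $S_n(v_0)$, independently of the noise, and let $\nu$ be the law of $z$. Compare the joint law of $(z,Y_n)$ with the joint law of $(z_0,Y_n)$ under (\ref{eq:model}). Data processing, the chain rule and (\ref{eq:mix}) give
\[
D_n\le\KL(\nu\|\mu_0)+\frac1{2\sigma^2}\sum_{k=1}^n\E|G(v_k)-G(\psi_kz)|^2\le\KL(\nu\|\mu_0)+C_1(\eps'n+C),
\]
where $C_1$ depends only on $G$, $d_U$ and $\sigma$. The conditional law of $z$ given $v_0$ has relative entropy $-\log\mu_0(S_n(v_0))$ with respect to $\mu_0$. Therefore (\ref{eq:MI}) gives
\[
\KL(\nu\|\mu_0)\le(\chi+\eps')n+C-\mathsf I(v_0;z),
\]
where $\mathsf I$ is mutual information. Let $h'<h(\mu)$. If $\eps'$ is small and $n$ is large, Lemma \ref{lem:RD} gives $\mathsf I(v_0;z)\ge h'n$. Since $D_n\ge0$, this shows that $h(\mu)\le\chi<\infty$. Taking $h'=h(\mu)-\eps/2$ and $\eps'$ small completes the proof.
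\end{proof}

\begin{corollary}\label{cor:robust}
Let Assumptions \ref{asp:basic} and \ref{asp:hyp} hold. If $\mu$ is weakly mixing and satisfies Pesin's formula, then the filter is robust for every $\sigma>0$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:rate} with Theorem \ref{thm:criterion}(ii).
\end{proof}

\begin{remark}
The hypotheses on $\mu$ hold for the SRB measure of the Lorenz attractor at the classical parameters \cite{APPV,LMP,Tucker}. They also hold for the H\'enon attractors of Benedicks and Carleson \cite{BY}. Neither family is structurally stable, and the corollary does not ask the model to have a chaotic attractor. It would apply even if almost every trajectory of $\psi$ converged to a periodic orbit, because the data select the exceptional trajectories that stay chaotic for a long time. Taking $\psi=\vp$ shows that the filter forgets the prior $\mu_0$ on time average, although $\mu_0$ and $\mu$ are typically mutually singular.
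\end{remark}

\subsection{Small observational noise}

Pesin's formula is not needed if we ask only that the filter be accurate when the noise is small.

\begin{thm}\label{thm:small}
Under the assumptions of Theorem \ref{thm:track}, for every $\eps>0$ there is $\sigma_0>0$ with the following property. For each $\sigma\le\sigma_0$ there are $\delta>0$ and $n_0$ such that
\[
\frac1n\sum_{k=1}^n\E\int\|z-v_k\|\,\pi_k^\psi(dz)\le\eps\qquad\text{whenever }\|\psi-\vp\|\le\delta\text{ and }n\ge n_0 .
\]
\end{thm}

\begin{proof}
Let $\tilde D_n=\E\,\KL(P_n(\cdot\,|v_0)\|Q_n)$. Restrict the mixture defining $Q_n$ to $S_n(v_0)$ and use (\ref{eq:mix}). Theorem \ref{thm:track} then gives $\tilde D_n\le(\chi+1)n$, for $\delta$ small and $n$ large depending on $\sigma$.

Take $m,b$ from Lemma \ref{lem:obs} with $\eps/4$ in place of $\eps$. Call a point $z$ in the support of $\pi_k^\psi$ \emph{far} if $|G^\psi_m(z)-G_m(v_k)|>b/2$. Every point of this support is within $\delta$ of $K$. So for small $\delta$, each point that is not far satisfies $\|\psi_mz-v_{k+m}\|\le\eps/2$.

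Let $R$ be the ratio of the model's predictive density of $(y_{k+1},\dots,y_{k+m})$ given $Y_k$ to their true density given $v_0$, evaluated at the data. Then $\E R=1$ and $-\E\log R=\tilde D_{k+m}-\tilde D_k$. Hence
\[
\E(\log R)^-\le\tilde D_{k+m}-\tilde D_k+1 .
\]
Let $\eta=(\eta_{k+1},\dots,\eta_{k+m})$. If $\sigma|\eta|\le b/8$, the likelihood of a far point is at most $e^{-b^2/16\sigma^2}$ times that of $v_k$. The far points then have posterior mass at most $e^{-b^2/16\sigma^2}/R$. By Markov's inequality, their expected posterior mass is at most
\[
\mathbb P(\sigma|\eta|>b/8)+e^{-b^2/32\sigma^2}+32\sigma^2b^{-2}(\tilde D_{k+m}-\tilde D_k+1).
\]
The sum of the last bracket over $1\le k\le n-m$ is at most $(m(\chi+1)+1)n$. So the average of this bound tends to zero with $\sigma$, and the theorem follows.
\end{proof}

The two dimensional Navier--Stokes equations with smooth steady forcing satisfy Assumptions \ref{asp:basic}(i) on an absorbing ball. Theorem \ref{thm:small} thus applies to each of their weakly mixing hyperbolic invariant measures, when the observations satisfy Assumptions \ref{asp:basic}(iii).

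\section{Model Error in the Presence of Waves}\label{sec:waves}

We say that a flow has a \emph{wave factor} if there are a real $\omega\ne0$ and a continuous $\theta:K\to\mathbb C$, with $|\theta|=1$, such that
\[
\theta(\vp_tz)=e^{i\omega t}\theta(z),\qquad z\in K,\ t\ge0 .
\]
The phase of a travelling Fourier mode in \cite{LMS} evolves in this way, as does the asymptotic phase of a stable limit cycle. We consider the clock error
\[
\psi^\delta_t=\vp_{(1+\delta)t},
\]
for which $\|\psi^\delta-\vp\|=O(\delta)$. For linear advection this is a constant shift in the wave velocity.

\begin{thm}\label{thm:wave}
Let $\vp$ be a flow with a wave factor, and let Assumptions \ref{asp:basic}(i)--(iii) hold. For every $\sigma>0$ there are $c,\delta_0>0$ such that, for every prior $\mu_0$ on $U$,
\[
\liminf_{n\to\infty}\cE_n(\psi^\delta)\ge c\qquad\text{for all }\delta\in(0,\delta_0].
\]
\end{thm}

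\begin{proof}
We construct a statistic which detects the frequency $\omega$. By Lemma \ref{lem:obs} and uniform continuity of $\theta$, there are $m,b$ such that $|G_m(z)-G_m(z')|\le b$ implies $|\theta(\vp_mz)-\theta(\vp_mz')|\le1/16$ on $K$. A partition of unity on the compact set $G_m(K)$ gives a continuous $f$ with $|f\circ G_m-\theta\circ\vp_m|\le1/16$ on $K$. Approximate $f$ on $G_m(K)$ within $1/16$ by a trigonometric polynomial, and divide each coefficient by the characteristic function of the noise at its frequency. We obtain a trigonometric polynomial $F$ with
\begin{equation}\label{eq:F}
\big|\E F(G_m(z)+\sigma\eta)-\theta(\vp_mz)\big|\le1/8,\qquad z\in K,
\end{equation}
where $\eta$ is a standard Gaussian in $\R^{md}$. Put
\[
Z_n=\frac1n\sum_{k=1}^{n-m}e^{-i\omega(k+m)}F(y_{k+1},\dots,y_{k+m}).
\]

Under (\ref{eq:data}), given $v_0$, each summand has mean within $1/8$ of $\theta(v_0)$. Thus the conditional mean of $Z_n$ has modulus at least $7/8-o(1)$.

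Under (\ref{eq:model}) with $\psi=\psi^\delta$ we have $z_k\in K$ for $k\ge1$. If $\delta_0$ is small, (\ref{eq:F}) shows that, given $z_0$, the $k$th summand has mean within $1/4$ of
\[
e^{-i\omega(k+m)}\theta(z_{k+m})=e^{i\omega\delta(k+m)}e^{-i\omega(1+\delta)}\theta(z_1).
\]
Since $0<|\omega|\delta<2\pi$, the average of these numbers tends to zero. So the conditional mean of $Z_n$ has modulus at most $1/4+o(1)$, uniformly in $z_0$.

Changing one noise variable changes $Z_n$ by at most $2m\|F\|_\infty/n$. Apply the bounded differences inequality to the real and imaginary parts. There is $c_1>0$, independent of $\delta$ and $\mu_0$, such that
\[
P_n(|Z_n|\ge1/2)\to1,\qquad Q_n(|Z_n|\ge1/2)\le4e^{-c_1n}\quad\text{for large }n .
\]
By (\ref{eq:event}), $\liminf D_n(\psi^\delta)/n\ge c_1$. Theorem \ref{thm:criterion}(i) gives the result, after reducing $\delta_0$.
\end{proof}

The prior here may be $\mu$ itself, in which case $\cE_n(\vp)=0$. So the failure is due to the model error alone.

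\begin{corollary}\label{cor:dichotomy}
Let $A$ be a transitive uniformly hyperbolic attractor of a $C^2$ flow in finite dimensions, other than an equilibrium, and let $\mu$ be its SRB measure. Let Assumptions \ref{asp:basic} hold with $U$ contained in the basin of $A$. For each $\sigma>0$, the filter is robust if and only if the flow on $A$ is topologically mixing.
\end{corollary}

\begin{proof}
The measure $\mu$ is hyperbolic and satisfies Pesin's formula, and it is mixing if the flow on $A$ is topologically mixing \cite{BR}. In that case Corollary \ref{cor:robust} applies.

Otherwise the flow on $A$ is a suspension with constant roof function \cite{Bowen}, so it has a continuous eigenfunction $\theta$ with frequency $\omega\ne0$. By uniform continuity, $\theta$ takes the same value at any two points of $A$ whose forward orbits are asymptotic. The local strong stable manifolds of points of $A$ vary continuously and cover a neighbourhood of $A$. Making $\theta$ constant on each of them, and then pulling back by the flow, extends $\theta$ to a continuous eigenfunction on the basin. Theorem \ref{thm:wave} applies.
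\end{proof}

\begin{remark}
For a $C^2$-open and dense set of Axiom A flows, every attractor other than an equilibrium or a periodic orbit is mixing \cite{FMT}. Within this class of chaotic systems, therefore, robustness is the rule and the phenomenon of \cite{LMS} is the exception.
\end{remark}

\section{Relaxing the Model}\label{sec:relax}

The failure in Theorem \ref{thm:wave} is a failure to keep time. We now show that, for hyperbolic dynamics, nothing else needs to be relaxed. For a flow and $p\in(0,1/2]$, replace the first equation of (\ref{eq:model}) by
\begin{equation}\label{eq:relax}
z_k=\psi_{g_k}(z_{k-1}).
\end{equation}
The durations $g_k$ are independent of each other, of $z_0$ and of the noise. Each equals $1$ with probability $1-p$, and is otherwise uniform on $[1/2,3/2]$. The state still moves along a single orbit of $\psi$. Let $\cE_n(\psi,p)$ be the error of the resulting filter.

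\begin{thm}\label{thm:relax}
Let $\vp$ be a flow, let Assumptions \ref{asp:basic} and \ref{asp:hyp} hold, and let $\mu$ satisfy Pesin's formula. For every $\sigma>0$ and $\eps>0$ there is $p_0>0$ with the following property. For each $p\in(0,p_0]$ there are $\delta>0$ and $n_0$ such that $\cE_n(\psi,p)\le\eps$ whenever $\|\psi-\vp\|\le\delta$ and $n\ge n_0$.
\end{thm}

\begin{proof}
In Appendix \ref{app:relax} we prove Theorem \ref{thm:track} for the relaxed model, without weak mixing. The prior is replaced by the law of $(z_0,g_1,\dots,g_n)$, the point $\psi_kz$ by $z_k$, and $\chi$ by $\chi+2p$. The constants $\delta$ and $C$ depend on $p$. The proof of Theorem \ref{thm:rate}, with $z=(z_0,g_1,\dots,g_n)$, then gives $D_n\le3pn$ for small $\delta$ and large $n$.

Theorem \ref{thm:criterion}(ii) also holds for the relaxed model, with constants independent of $p$, if we add the condition $p\le a$. Indeed, the filter is still supported within $\|\psi-\vp\|$ of $K$. Over $m$ steps, (\ref{eq:relax}) agrees with (\ref{eq:model}) outside an event of probability at most $mp$, so the limits in the proof of (\ref{eq:claim}) are unchanged. Apply this bound with $\eps/2$, and choose $p_0\le a$ such that $3Cp_0\le\eps/4$.
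\end{proof}

\section{Conclusions}

We have studied the exact Bayesian filter for a nonlinear deterministic system when the model is wrong. For weakly mixing hyperbolic measures satisfying Pesin's formula, small model error has a small effect however much data is assimilated, even under a hard constraint. For flows with a wave factor it has an effect of order one. For uniformly hyperbolic attractors this is a complete classification, and when mixing fails it suffices to relax the clock.

The results have limits. They concern time averages of expected errors, and they give no rate in the size of the model error. Outside the uniformly hyperbolic class, we do not decide whether the hard constraint filter is robust for a flow with a measurable eigenfunction but no continuous one. The positive results do not cover additional zero Lyapunov exponents, and for a given partial differential equation hyperbolicity is a hypothesis that we have not verified.

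There is also a computational question. The trajectories that make the filter robust have exponentially small prior mass, so a method that samples initial conditions from the prior cannot be expected to find them. It would be interesting to know which practical algorithms inherit the robustness of the exact filter.

\appendix

\section{Basic Facts on Relative Entropy}\label{app:A}

We use the chain rule, the data processing inequality, and the inequalities of Pinsker and Fano \cite{CT}. By joint convexity, for any pair $(X,X')$ of random vectors and an independent standard Gaussian $\eta$,
\begin{equation}\label{eq:mix}
\KL\big(\operatorname{law}(X+\sigma\eta)\,\|\operatorname{law}(X'+\sigma\eta)\big)\le\frac{\E|X-X'|^2}{2\sigma^2}.
\end{equation}
For random variables $v,z$ and a probability measure $\mu_0$,
\begin{equation}\label{eq:MI}
\E\,\KL(\operatorname{law}(z|v)\|\mu_0)=\mathsf I(v;z)+\KL(\operatorname{law}(z)\|\mu_0).
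\end{equation}
For any event $E$,
\begin{equation}\label{eq:event}
\KL(P\|Q)\ge-P(E)\log Q(E)-\log2 .
\end{equation}
The next lemma is a standard rate--distortion bound.

\begin{lemma}\label{lem:RD}
For each $h'<h(\mu)$ there is $\rho>0$ with the following property. Let $z$ be a random variable jointly distributed with $v_0\sim\mu$, and let $z_1,\dots,z_n\in\cH$ be functions of $z$ with $\sum_k\E\|z_k-v_k\|\le\rho n$. Then $\mathsf I(v_0;z)\ge h'n$.
\end{lemma}

\begin{proof}
Choose a finite partition $\mathcal P$ of $\cH$ with $\mu(\partial\mathcal P)=0$ and entropy rate $h(\mu,\mathcal P)>h'$. Let $a_k$ and $a_k'$ be the cells containing $v_k$ and $z_k$. For every $b>0$,
\[
q:=\frac1n\sum_k\mathbb P(a_k\ne a_k')\le\mu\{x:\operatorname{dist}(x,\partial\mathcal P)\le b\}+\rho/b ,
\]
so $q\to0$ as $\rho\to0$, uniformly in $n$. Write $\mathsf H$ for Shannon entropy and $\mathsf H_2$ for the binary entropy function. Fano's inequality and concavity give
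\[
\mathsf I(v_0;z)\ge\mathsf H(a_1,\dots,a_n)-\sum_k\mathsf H(a_k|a_k')\ge n\big(h(\mu,\mathcal P)-\mathsf H_2(q)-q\log|\mathcal P|\big).\qedhere
\]
\end{proof}

\section{Proof of the Tracking Theorem}\label{app:B}

We follow a $u$-dimensional disc of initial conditions under the model, keeping at each stage a part that does what we want. For flows we also record the elapsed time at each point of the disc. For maps, all time corrections $\tau$ and all coordinates $c$ below are zero.

\subsection{Discs and loops}

Put $\Lambda=e^{\lambda/2}$. Choose $\kappa\in(0,1/2)$ and $\alpha>0$ such that
\begin{equation}\label{eq:const}
\Lambda-\kappa\ge\max\{1+\kappa,e^{4\alpha}\},\qquad\Lambda^{-1}+\kappa\le e^{-4\alpha}.
\end{equation}
Take $\ell$ from Assumptions \ref{asp:hyp} for this $\alpha$, and $L$ with $\mu(\ell\le L)>0$. Let $M\ge1$ be a Lipschitz constant on $I\times U$ for all models with $\|\psi-\vp\|\le1$. In particular $\|V\|\le M$. Put $\Theta=4ML$, and fix an integer $T_0\ge\max\{2,2\lambda^{-1}\log\Theta\}$.

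Given $\beta,r\in(0,1)$, choose a compact set $\Gamma\subset\{x\in A_0:\ell(x)\le L\}$ of positive measure such that, for $x,y\in\Gamma$,
\[
\|x-y\|\le\beta r,\qquad\|P^u_x-P^u_y\|,\ \|P^s_x-P^s_y\|,\ \|c_x-c_y\|\le\beta .
\]
This is possible because $P^u_x$ and $\mathrm{Id}-P^s_x$ have finite rank, so all these objects take values in separable spaces.

A \emph{loop} of length $T\ge T_0$ is a point $x\in\Gamma$ with $\vp_Tx\in\Gamma$. A \emph{disc} based at $y\in\Gamma$ is a pair of maps $(z,t)$ from $\{\xi\in E^u_y:\|\xi\|\le2r\}$ to $\cH\times\T$, where
\[
z(\xi)=y+\xi+\zeta(\xi)+e(\xi),\qquad\zeta(\xi)\in E^s_y,
\]
and
\begin{equation}\label{eq:disc}
\|\zeta\|\le\frac r{4L},\quad\Lip\zeta\le\frac1{4L},\quad\|e\|\le3\beta r,\quad\Lip e\le\beta,\quad\Lip t\le\frac1{4M}.
\end{equation}
Note that $|t(\xi)-t(0)|\le r/2$.

\begin{lemma}\label{lem:loop}
There are $\beta,r_0>0$ and $C_0\ge1$ such that, for every $r\le r_0$ and every $T_1$, there is $\delta>0$ with the following property. Let $\|\psi-\vp\|\le\delta$, let $(z,t)$ be a disc, and let $x$ be a loop of length $T\le T_1$. Then there are a disc $(z',t')$ based at $\vp_Tx$, with $e'=0$, and a Lipschitz map $\xi'\mapsto\xi$ between the domains such that, with $T'=t'(\xi')-t(\xi)$,
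\[
z'(\xi')=\psi_{T'}(z(\xi)),\qquad|T'-T|\le C_0r,
\]
and
\begin{equation}\label{eq:follow}
\|\psi_s(z(\xi))-\vp_sx\|\le C_0r\qquad\text{for }s\in\T,\ 1\le s\le T .
\end{equation}
For maps, $T'=T$.
\end{lemma}

We call the passage from $(z,t)$ to $(z',t')$ \emph{applying the loop}. It is important that $C_0$ does not depend on $T_1$.

\begin{proof}
Constants $C$ in this proof do not depend on $\beta$, $r$ or $T_1$.

\emph{Norms.} Put $m=\lfloor T\rfloor$ and $s_0=T/m\in[1,2)$. For $0\le k\le m$ let
\[
x_k=\vp_{ks_0}x,\qquad A_k=D\vp_{s_0}(x_k),\qquad d_k=\min\{k,m-k\},\qquad r_k=re^{-4\alpha d_k}.
\]
Both ends of the loop lie in $\Gamma$, so $\ell(x_k)\le Le^{2\alpha d_k}$. For $\xi\in E^u_{x_k}$ and $\zeta\in E^s_{x_k}$ define
\begin{align*}
|\xi|_k&=\Theta^{-k/m}\max_{0\le j\le k}e^{\lambda(k-j)}\big\|(A_{k-1}\cdots A_j|_{E^u})^{-1}\xi\big\|,\\
|\zeta|_k&=\Theta^{k/m}\max_{k\le j\le m}e^{\lambda(j-k)}\|A_{j-1}\cdots A_k\zeta\| .
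\end{align*}
For $w=\xi+\zeta+cV(x_k)$ put $|w|_k=\max\{|\xi|_k,|\zeta|_k,|c|\}$. Since $\Theta^{1/m}\le\Lambda$, the definitions give
\[
|A_k\xi|_{k+1}\ge\Lambda|\xi|_k,\qquad|A_k\zeta|_{k+1}\le\Lambda^{-1}|\zeta|_k,\qquad
\frac{\|w\|}{3\Theta}\le|w|_k\le\Theta\,\ell(x_k)^2\|w\| .
\]
At the two ends,
\begin{equation}\label{eq:ends}
|\xi|_0=\|\xi\|,\qquad|\zeta|_0\le L\|\zeta\|,\qquad|\xi|_m\le\frac{\|\xi\|}{4M},\qquad|\zeta|_m=\Theta\|\zeta\| .
\end{equation}

\emph{One step.} For $|\tau|\le2r_k$ and $|w|_k\le r_k$ put
\[
N(\tau,w)=\psi_{s_0+\tau}(x_k+w)-x_{k+1}-\tau V(x_{k+1})-A_kw .
\]
This is defined if $r_0$ is small. We have $\|N(0,0)\|\le\delta$ and $\|DN\|\le C(r_k+\delta)$. Measure the argument of $N$ by $\max\{|\tau|,|w|_k\}$ and its value by $|\cdot|_{k+1}$. The Lipschitz constant of $N$ is then at most $C\ell(x_{k+1})^2(r_k+\delta)$, and $\ell(x_{k+1})^2r_k\le L^2e^{4\alpha}r$. So we may choose first $r_0$, and then $\delta\le r$ depending on $r$ and $T_1$, such that
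\[
\Lip N\le\kappa/4,\qquad|N(0,0)|_{k+1}\le\kappa r_k/4 .
\]
In particular $|N|_{k+1}\le\kappa r_k$.

Write $w=\xi+\zeta+cV(x_k)$. By the contraction principle, the equation
\[
\tau=-c-c_{x_{k+1}}(N(\tau,w))
\]
has a unique solution $\tau(w)\in[-2r_k,2r_k]$, and $\Lip\tau\le2$. Put $R(w)=N(\tau(w),w)$, so that $\Lip R\le\kappa$ and $|R|_{k+1}\le\kappa r_k$. Since $A_kV(x_k)=V(x_{k+1})$, we obtain $\psi_{s_0+\tau}(x_k+w)=x_{k+1}+\xi^++\zeta^+$ with
\begin{equation}\label{eq:step}
\xi^+=A_k\xi+P^u_{x_{k+1}}R,\qquad\zeta^+=A_k\zeta+P^s_{x_{k+1}}R,\qquad\tau=-c-c_{x_{k+1}}(R).
\end{equation}

\emph{Graphs.} A \emph{$k$-graph} is a map $\xi\mapsto(\zeta,c,t)$ on $\{\xi\in E^u_{x_k}:|\xi|_k\le r_k\}$ such that
\[
|\zeta|_k\le r_k,\qquad|c|\le r_k,\qquad|\Delta\zeta|_k\le|\Delta\xi|_k,\qquad|\Delta c|+|\Delta t|\le|\Delta\xi|_k .
\]
Here $\Delta$ denotes the difference between any two points. It represents the states $x_k+w(\xi)$, where $w(\xi)=\xi+\zeta+cV(x_k)$, at times $t(\xi)$.

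We claim that (\ref{eq:step}), with $c^+=0$ and $t^+=t+s_0+\tau$, takes part of a $k$-graph onto a $(k+1)$-graph. Let $|\xi^+|_{k+1}\le r_{k+1}$. By (\ref{eq:const}), the map
\[
\xi\mapsto(A_k|_{E^u})^{-1}\big(\xi^+-P^u_{x_{k+1}}R(w(\xi))\big)
\]
is a contraction of the ball $|\xi|_k\le r_k$ into itself. Its fixed point is the preimage of $\xi^+$. Moreover
\begin{gather*}
|\Delta\xi^+|_{k+1}\ge(\Lambda-\kappa)|\Delta\xi|_k,\qquad|\zeta^+|_{k+1}\le(\Lambda^{-1}+\kappa)r_k\le r_{k+1},\\
|\Delta\zeta^+|_{k+1}\le(\Lambda^{-1}+\kappa)|\Delta\xi|_k,\qquad|\Delta t^+|\le|\Delta t|+|\Delta c|+\kappa|\Delta\xi|_k\le(1+\kappa)|\Delta\xi|_k .
\end{gather*}
Together with (\ref{eq:const}), these bounds prove the claim.

\emph{The two ends.} Let the given disc be based at $y$. Its coordinates at $x$ are
\[
P^u_x(z-x)=P^u_x\xi+a^u,\qquad P^s_x(z-x)=\zeta+a^s,\qquad c_x(z-x)=a^c .
\]
By (\ref{eq:disc}) and the choice of $\Gamma$, each of $a^u,a^s,a^c$ is bounded by $C\beta r$ and has Lipschitz constant at most $C\beta$. Also $\|P^u_x\xi-\xi\|\le\beta\|\xi\|$, so $P^u_x:E^u_y\to E^u_x$ is invertible. For small $\beta$, the contraction principle shows that each $\tilde\xi\in E^u_x$ with $\|\tilde\xi\|\le r$ equals $P^u_x(z(\xi)-x)$ for a unique $\xi$, and that $\|\Delta\xi\|\le2\|\Delta\tilde\xi\|$. By (\ref{eq:disc}) and (\ref{eq:ends}), this part of the disc is a $0$-graph when $\beta$ is small.

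After $m$ steps we have an $m$-graph with $c=0$. By (\ref{eq:ends}), its restriction to $\|\xi\|\le2r$ is a disc based at $\vp_Tx$ with $e'=0$.

\emph{Timing.} The time corrections along the loop sum to at most
\[
\sum_k2r_k\le\frac{4r}{1-e^{-4\alpha}}
\]
in absolute value. This bounds $|T'-T|$. It also shows that the orbit of $z(\xi)$ is within $3\Theta r$ of $x_k$ at a time within $Cr$ of $ks_0$. Given $s\in[1,T]$, take $k=\lfloor(s-1)/s_0\rfloor$, so that $s-ks_0\in[1,3)$. Comparing $\psi$ with $\vp$ over this last interval gives (\ref{eq:follow}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:track}}\label{app:main}

Choose $j$ such that
\[
f(z)=\frac1j\log^+\|\wedge^uD\vp_j(z)\|\qquad\text{satisfies}\qquad\int f\,d\mu\le\chi+\eps/2 .
\]
This is possible by dominated convergence. The function $f$ is bounded and Lipschitz on $U$. Let $\rho\in(0,1/4]$ be a small number, to be fixed at the end. Choose $r\le r_0$ with $4MC_0r\le\rho$, and then choose $\Gamma$.

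\emph{Step 1: keeping time.} By weak mixing, $\mu(\Gamma\cap\vp_{-T}\Gamma)>0$ for a set of times $T$ of density one. So for large $T$, the loop lengths fill more than half of $\T\cap[0,T]$. Hence there is an integer $T_2$ such that every $T\in\T$ with $T\ge T_2$ is the sum of two loop lengths. Fix a loop of length $T_*\le T_2$.

Suppose we are given a disc and a target time $a\in\T$ with $a-t(0)\ge T_2$. Each application of the fixed loop increases $t(0)$ by an amount between $1$ and $T_2+1$. Apply it until $a-t(0)\in[T_2,2T_2+1]$. Then write the remaining time as a sum of two loop lengths and apply those two loops. The resulting disc satisfies
\begin{equation}\label{eq:steer}
|t(\xi)-a|\le3C_0r\qquad\text{for all }\xi,
\end{equation}
with $t=a$ for maps. We call this \emph{steering to time $a$}. It removes any timing error accumulated earlier, and it is the only place where weak mixing is used.

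\emph{Step 2: the itinerary.} By ergodicity there is an integer $q\ge T_2+3$ such that a $\mu$-distributed orbit visits $\Gamma$ during $[0,q]$ with probability at least $1-\rho$. Fix an integer $N\ge q/\rho$, and take $\delta$ from Lemma \ref{lem:loop} with $T_1=N$.

Let $x\in A$. Call the block $(iN,(i+1)N]$ \emph{good} if the orbit of $x$ visits $\Gamma$ at some times
\[
a_i\in[iN+q,\,iN+2q]\qquad\text{and}\qquad b_i\in[(i+1)N-q,\,(i+1)N].
\]
Each block is bad with probability at most $2\rho$. Let $k_n(x)$ be the number of bad blocks contained in $(0,n]$, and put
\[
B_n(x)=\rho n+d_U\big(6\rho n+Nk_n(x)+N\big).
\]
Then
\begin{equation}\label{eq:Bn}
\int B_n\,d\mu\le(1+8d_U)\rho n+d_UN .
\end{equation}

Start from any disc with $t=0$. For each good block in $(0,n]$ in turn, steer to time $a_i$ and then apply the loop $\vp_{a_i}x$ of length $b_i-a_i$. This is a piece of the true orbit. Finally, steer to time $n+q$. Every steering is permitted because $q\ge T_2+3$, and all loop lengths lie in $[T_0,N]$.

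Each point of the final disc has the form $z(\xi)=\psi_{t(\xi)}(z_0)$, where $z_0$ lies in the initial disc. By (\ref{eq:follow}) and (\ref{eq:steer}), for each good block and each integer $k\in[a_i+2,b_i-1]$,
\[
\|\psi_kz_0-\vp_kx\|\le C_0r+3MC_0r\le\rho .
\]
This omits at most $3q+3\le6\rho N$ integers from each good block. Therefore $z_0\in S_n(x)$.

\emph{Step 3: volume.} The range of $\mathcal C$ is dense. So we may fix $y\in\Gamma$ and a linear map $J$ from $E^u_y$ into this range with $\|J\xi-\xi\|\le\beta\|\xi\|$. Let $\mathcal B$ be the ball of radius $\beta r$ about $y$. For each $\bar z\in\mathcal B$, the map $\xi\mapsto(\bar z+J\xi,0)$ is a disc. Carry out Step 2 from it, and let $Z\subset E^u_y$ be the compact set of initial parameters of the points of the final disc. Then $\bar z+JZ\subset S_n(x)$.

Put $n'=n+q-1$. For $\xi$ in the domain of the final disc let $z_*(\xi)=\psi_{n'}(z_0)$, so that $z(\xi)=\psi_{t(\xi)-n'}(z_*(\xi))$ with $t(\xi)-n'\in I$. By (\ref{eq:disc}) with $e=0$,
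\[
\tfrac34\|\Delta\xi\|\le\|\Delta z\|\le M\big(\|\Delta z_*\|+|\Delta t|\big)\le M\|\Delta z_*\|+\tfrac14\|\Delta\xi\| .
\]
Thus $\psi_{n'}(\bar z+JZ)$ is mapped onto a $u$-dimensional ball of radius $2r$ by a $2M$-Lipschitz map. Its $u$-dimensional Hausdorff measure is therefore bounded below by a positive constant. The area formula gives
\begin{equation}\label{eq:vol}
-\log\vol(Z)\le C+\sup_{z_0\in\bar z+JZ}\log^+\|\wedge^uD\psi_{n'}(z_0)\| .
\end{equation}

Split $D\psi_{n'}$ into factors of $j$ steps, use submultiplicativity, and average over the $j$ possible offsets. For $z_0\in S_n(x)$ we obtain
\begin{equation}\label{eq:jac}
\begin{split}
\log^+\|\wedge^uD\psi_{n'}(z_0)\|&\le\sum_{k=1}^nf(\psi_kz_0)+C_j\delta n+C\\
&\le\sum_{k=1}^nf(\vp_kx)+C_j\big(B_n(x)+\delta n\big)+C,
\end{split}
\end{equation}
where $C_j$ depends on $j$ but not on $\rho$.

\emph{Step 4: the prior.} Let $\|\xi\|\le2r$ and $w=J\xi$. For Borel $E\subset\mathcal B$, the Cameron--Martin formula gives
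\[
\gamma(E+w)=\int_E\exp\Big(-\langle\mathcal C^{-1}w,\bar z\rangle-\tfrac12\langle\mathcal C^{-1}w,w\rangle\Big)\gamma(d\bar z)\ge C^{-1}\gamma(E).
\]
Take $E=(S-w)\cap\mathcal B$ and integrate over $\xi$. By Assumptions \ref{asp:basic}(iv) and Fubini's theorem, every Borel set $S\subset U$ satisfies
\begin{equation}\label{eq:prior}
\mu_0(S)\ge C^{-1}\int_{\mathcal B}\vol\{\xi:\|\xi\|\le2r,\ \bar z+J\xi\in S\}\,\gamma(d\bar z).
\end{equation}
Also $\gamma(\mathcal B)>0$, since $\gamma$ has full support. Take $S=S_n(x)$, insert (\ref{eq:vol}) and (\ref{eq:jac}), and integrate over $x$. This yields
\[
-\int\log\mu_0(S_n(x))\,\mu(dx)\le\Big(\chi+\frac\eps2\Big)n+C_j\Big(\int B_n\,d\mu+\delta n\Big)+C .
\]
In view of (\ref{eq:Bn}), choosing $\rho$ and then $\delta$ small proves the theorem. \qed

\subsection{The relaxed model}\label{app:relax}

We now drop weak mixing and use the model (\ref{eq:relax}). Let $S_n(x)$ be the set of $(z_0,g_1,\dots,g_n)$ for which $\sum_{k=1}^n\|z_k-\vp_kx\|\le B_n(x)$. Poincar\'e recurrence provides a loop of some length $T_*$. Put $n_*=\lceil4T_*\rceil+8$, and in Step 2 replace the condition $q\ge T_2+3$ by $q\ge n_*$.

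We replace steering by an adjustment of the clock. We keep a number $o$, initially zero, which is the intended difference between model time and true time. On reaching a good block $i$ we have $t(0)<a_i+o$. Apply the fixed loop until $t(0)\ge a_i+o$, and put $o'=t(0)-a_i$. Then $o\le o'\le o+T_*+1$. Apply the piece of true orbit as before, and replace $o$ by $o'$. After the last good block, apply the fixed loop until $t(0)\ge n+o+3$, and put $n'=t(0)-1$.

We prescribe the durations as follows. All equal $1$, except for the first $n_*$ of each good block. At the start of such a block let $\hat o=g_1+\dots+g_{iN}-iN$ be the difference realized so far. We require each of these $n_*$ durations to lie within $r/n_*$ of $1+(o'-\hat o)/n_*$. By induction $|\hat o-o|\le r$, so these intervals lie in $[1/2,3/2]$, and the new realized difference is within $r$ of $o'$. The prescribed event has probability at least
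\begin{equation}\label{eq:clock}
(1-p)^n\,(2pr/n_*)^{n_*n/N}.
\end{equation}

On this event, the realized model time $g_1+\dots+g_k$ differs from $k+o'$ by at most $r$ for $a_i\le k\le b_i$. The disc obtained before applying the true orbit has $|t(\xi)-a_i-o'|\le r/2$. These two bounds replace (\ref{eq:steer}). As in Step 2, they show that $S_n(x)$ contains the product of $\bar z+JZ$ with the prescribed event.

The bound (\ref{eq:vol}) is unchanged. To estimate its right side, fix one prescribed sequence of durations. Then $D\psi_{n'}(z_0)$ is the product of the factors $D\psi_{g_k}(z_{k-1})$, $k\le n$, and one bounded factor. At most $jn_*n/N$ windows of $j$ steps contain a duration other than $1$. So (\ref{eq:jac}) holds with $z_k$ in place of $\psi_kz_0$ and an extra term $C_jn_*n/N$.

Finally, apply (\ref{eq:prior}) for each sequence of durations and use Fubini's theorem. By (\ref{eq:clock}) and $(1-p)^n\ge e^{-2pn}$, the final bound of Appendix \ref{app:main} increases by at most
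\[
2pn+\frac{n_*n}{N}\Big(C_j+\log\frac{n_*}{2pr}\Big).
\]
We are free to choose $N$ after $p$, $r$ and $n_*$, and $\delta$ after $N$. The second term can therefore be made an arbitrarily small multiple of $n$. This proves Theorem \ref{thm:track} for the relaxed model, with $\chi+2p$ in place of $\chi$. \qed

\end{document}
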